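# Rationality and poles of the virtual invariants of Quot schemes of surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the cohomological and K-theoretic descendent series of Quot schemes of torsion quotients are rational, for every smooth projective surface, every curve class and every torsion-free ambient sheaf. The poles lie in an explicit set depending only on the rank of that sheaf. This contains the rationality conjectures of Oprea–Pandharipande, Johnson–Oprea–Pandharipande and Arbesfeld–Johnson–Lim–Oprea–Pandharipande. For positive rank quotients of a trivial bundle on a surface with $p_g=0$, the series are algebraic but need not be rational.

## 1. Introduction

Let $X$ be a smooth connected complex projective surface with canonical bundle $K$, and let $E$ be a torsion-free sheaf of rank $N\ge1$. Let $\mathrm{Quot}(E,\beta,n)$ parametrize sequences
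$$0\to S\to E\to Q\to0,\qquad \operatorname{rk}Q=0,\quad c_1(Q)=\beta,\quad\chi(Q)=n .$$
Since $\mathrm{Ext}^2(S,Q)=0$, it has a perfect obstruction theory with $T^{\rm vir}=R\mathrm{Hom}(S,Q)$. Write $\mathcal Q$ for the universal quotient and $\pi$ for any projection with fibre $X$. For $\gamma\in K^0(X)$ put $\gamma^{[n]}=R\pi_*(\mathcal Q\otimes\gamma)$. The descendent series are
$$Z^H=\sum_nq^n\int_{[\mathrm{Quot}(E,\beta,n)]^{\rm vir}}\mathrm{ch}_{k_1}(\gamma_1^{[n]})\cdots\mathrm{ch}_{k_\ell}(\gamma_\ell^{[n]})\,c(T^{\rm vir}),$$
$$Z^K_y=\sum_nq^n\,\chi^{\rm vir}\Big(\mathrm{Quot}(E,\beta,n),\ \wedge^{k_1}\gamma_1^{[n]}\otimes\cdots\otimes\wedge^{k_\ell}\gamma_\ell^{[n]}\otimes\wedge_{-y}(T^{\rm vir})^\vee\Big).$$
For $\ell=0$ these are the series of virtual Euler characteristics and virtual $\chi_{-y}$-genera.

### Previous results

For $E=\mathcal O^N$, rationality was conjectured for virtual Euler characteristics in [OP], for $Z^H$ in [JOP, Conjecture 2], and for $Z^K_0$ in [AJLOP, Conjecture 3]. The following cases were known.

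* Oprea and Pandharipande [OP] treated virtual Euler characteristics for $\beta=0$, and for simply connected minimal surfaces of general type with a smooth canonical curve.
* Lim [L] treated virtual $\chi_{-y}$-genera when $\beta=0$ or $p_g>0$, and for fibre classes on relatively minimal elliptic surfaces.
* Johnson, Oprea and Pandharipande [JOP] treated $Z^H$ when $\beta=0$. They also treated $N=1$ on simply connected surfaces, and located the poles in that case.
* Arbesfeld, Johnson, Lim, Oprea and Pandharipande [AJLOP] treated descendents for classes of "Seiberg–Witten length $N$", which covers $p_g>0$. For general classes with $p_g=0$, their K-theoretic result requires $N=1$, $X$ simply connected, $y=0$ and a single insertion $\gamma^{[n]}$.
* Bojko [B] treated arbitrary torsion-free $E$ when $\beta=0$, including results on poles. See also Stark [St].

I also recall a 2026 preprint of R. Anderson announcing rationality of $Z^H$ for $E=\mathcal O^N$ and $p_g=0$ by wall-crossing. I have not been able to consult it. Nothing below depends on it, and I claim no priority for that particular statement.

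### Results

Let $t_1,\dots,t_N$ be the roots of $t^N=q$. Define the polynomials
$$P_N(q,y)=\prod_{i\ne j}\big(1-(1+y)t_i+yt_it_j\big),$$
$$D_N(q,y)=q\,(1-q)\,(1-y^Nq)\,\big(1-(1+y)^Nq\big)\,P_N(q,y).$$

**Theorem A.** For all $X$, $E$, $\beta$ and all insertions:

1. $Z^H\in\mathbb Q[q,\,D_N(q,1)^{-1}]$.
2. $Z^K_y\in\mathbb Q(y)[q,\,D_N(q,y)^{-1}]$.
3. $Z^K_0\in\mathbb Q[q^{\pm1},(1-q)^{-1}]$. In particular, the coefficient of $q^n$ is a polynomial in $n$ for $n\gg0$.

Thus all three conjectures hold, with no assumption on $p_g$, $b_1$, $N$ or $\beta$. The theorem goes beyond them by allowing any $E$ and by locating the poles.

The list of nonzero poles in (1) is optimal. For $E=\mathcal O^N$ and $\beta=0$, the Euler characteristic series is $\big((1-q)^2P_N(q,1)/(1-2^Nq)^N\big)^{K^2}$, with $P_N(q,1)$ monic and integral [OP], and $K^2$ takes both signs.

When $p_g=0$, the Quot schemes of rank $r$ quotients of $\mathcal O^N$ also have virtual classes. Their study was left open in [OP].

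**Theorem B.**

1. For all $X,E,\beta,\gamma$, the Segre series $\sum q^n\int_{[\mathrm{Quot}(E,\beta,n)]^{\rm vir}}s(\gamma^{[n]})$ and the Verlinde series $\sum q^n\chi^{\rm vir}(\det\gamma^{[n]})$ are algebraic.
2. Let $p_g=0$ and $0<r<N$. For rank $r$ quotients of $\mathcal O^N$ with fixed $c_1$, the descendent, Segre and Verlinde series are algebraic.
3. For some del Pezzo surface, the series of virtual Euler characteristics for $N=3$, $r=1$, $c_1=0$ is not rational.

### Method

Torus localization, Lagrange inversion and symmetric functions of the roots of one polynomial are the tools of [OP, L, AJLOP]. From [JOP], where $N=1$, I take the idea of using universality to pass to compactified Jacobians of integral curves carrying a line bundle of degree one.

The main new point is formula (10). In higher rank, the Abel map supplies exactly the diagonal factors missing from the virtual normal bundle. The contribution of *each* decomposition of $\beta$ then becomes a function of the roots whose coefficients are symmetric in the torus weights. This forces rationality without computing any contribution.

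## 2. A structure theorem

Write $\langle V,V'\rangle=R\pi_*(V^\vee\otimes V')$, with derived duals. Write $V[v]$ for the twist of $V$ by a possibly formal line bundle with first Chern class $v$. Functions $f$ and $\phi$ define multiplicative and additive classes by
$$f(V[v])=f(v)^{\operatorname{rk}V}\exp\sum_{k\ge1}(\log f)^{(k)}(v)\,\mathrm{ch}_kV,\qquad\phi^+(V[v])=\sum_{k\ge0}\phi^{(k)}(v)\,\mathrm{ch}_kV. \tag{1}$$
The Euler class $\mathrm{eu}$ corresponds to $f(z)=z$.

Fix a field $\mathbf k$ of characteristic zero and $\epsilon\in\mathbf k$. Put
$$\rho(z)=\frac{1-e^{-\epsilon z}}{\epsilon},\qquad\tau(z)=\frac z{\rho(z)},$$
with $\rho(z)=z$ if $\epsilon=0$. Then
$$\rho'=1-\epsilon\rho,\qquad\rho(z-w)=\frac{\rho(z)-\rho(w)}{1-\epsilon\rho(w)}. \tag{2}$$

Fix also:

* an integer $\nu\ge1$, and $g\in\mathbf k[\rho]$ with $g(0)=1$;
* finitely many nonzero $f_s\in\mathbf k[\rho]$, with classes $\alpha_s\in K^0(X)$ of rank $r_s$;
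* finitely many $\phi_t\in\mathbf k[\rho,(1-\epsilon\rho)^{-1}]$, with classes $\gamma_t\in K^0(X)$.

Rational functions $f_s\in\mathbf k(\rho)^\times$ are also covered, because $(1/f)(V)=f(-V)$. Let $\Lambda=\mathbf k[\eta_t]/(\eta_t^2)$ and
$$\Theta(\mathcal Q)=g(-\langle\mathcal Q,\mathcal Q\rangle)\prod_sf_s\big(R\pi_*(\mathcal Q\alpha_s)\big)\prod_t\Big(1+\eta_t\,\phi_t^+\big(R\pi_*(\mathcal Q\gamma_t)\big)\Big).$$

The torus $\mathbb T=(\mathbb C^*)^\nu$ acts on $\mathcal O^\nu$ with weights $w_1,\dots,w_\nu$. Put $a_j=\rho(w_j)$ and $\mathbb F=\mathbf k(a_1,\dots,a_\nu)$. Define
$$Z^{\mathbb T}=\sum_nq^n\int_{[\mathrm{Quot}(\mathcal O^\nu,\beta,n)]^{\rm vir}}\tau(T^{\rm vir})\,\Theta(\mathcal Q)\ \in\ \Lambda\otimes\mathbb F((q))$$
by the virtual localization formula [GP]. This series is symmetric in the $a_j$.

Suppose that, for each $s$, either $f_s(0)\ne0$ or $\alpha_s^{[n]}$ is a vector bundle. Then the integrand is a genuine equivariant class. So $Z^{\mathbb T}\in\Lambda[[a]]((q))$, and its value at $a=0$ is the nonequivariant series.

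Introduce variables $u_1,\dots,u_\nu$ and put
$$z_i=w_i+u_i,\qquad x_i=\rho(z_i),\qquad\mathcal L=\mathbb F[[u_1,\dots,u_\nu]][(u_1\cdots u_\nu)^{-1}],$$
$$\Phi(z)=\frac{\prod_sf_s(z)^{r_s}}{\prod_j\rho(z-w_j)},\qquad q_i=\frac1{\Phi(z_i)}.$$
Since $q_i\in u_i\,\mathbb F[[u_i]]^\times$, we have $\mathcal L=\mathbb F[[q_1,\dots,q_\nu]][(q_1\cdots q_\nu)^{-1}]$. Setting every $q_i=q$ sends $x_i$ to a series $x_i(q)$. It is the unique solution with constant term $a_i$ of $q\Phi=1$, viewed as an equation in $x=\rho(z)$.

Let $\mathcal A_0$ consist of the elements of $\mathbf k[x_i,a_j,(1-\epsilon x_i)^{-1},(1-\epsilon a_j)^{-1}]$ that are symmetric in the $a_j$ **with the $x_i$ held fixed**. Put
$$\Delta=\prod_{i,j}\rho(z_i-w_j)\,g(z_i-w_j)\,g(w_j-z_i)\,g(w_i-w_j)\,g(z_i-z_j)\prod_{i\ne j}\rho(z_i-z_j)\prod_{i,s}f_s(z_i)f_s(w_i),$$
$$\Delta'=\prod_i\frac{\Phi'}{\Phi}(z_i),\qquad\mathcal A=\mathcal A_0[\Delta^{-1},\Delta'^{-1}].$$
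By (2), $\Delta\in\mathcal A_0$ and $\Delta'\in\mathcal A_0[\Delta^{-1}]$. Both are units of $\mathcal L$, so $\mathcal A\subset\mathcal L$. The ring $\mathcal A$ is stable under permutations of the $x_i$, under $\partial/\partial u_i$, and under
$$q_i\frac{\partial}{\partial q_i}=-\frac{\Phi}{\Phi'}(z_i)\frac{\partial}{\partial u_i}.$$

**Theorem C.** There is $R\in\Lambda\otimes\mathcal A$, symmetric in the $x_i$, such that $Z^{\mathbb T}=R(x_1(q),\dots,x_\nu(q))$.

We prove this in Sections 3–5.

## 3. Universality

Let $B$ be a smooth connected projective variety. A *datum* $\mathfrak D$ over $B$ consists of:

* a smooth projective surface $X$, possibly disconnected;
* line bundles $\mathcal M_1,\dots,\mathcal M_\nu$ on $X\times B$;
* classes $\alpha_s,\gamma_t\in K^0(X)$ with $\operatorname{rk}\alpha_s=r_s$.

The rings $\mathcal A\subset\mathcal L$ do not depend on the datum. Write $M_i\in H^2(X)$ for the class of $\mathcal M_i$ on a fibre.

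For $m\in\mathbb N^\nu$ put $X^{[m]}=\prod_iX^{[m_i]}$, with universal ideals $\mathcal I_i$. On $X\times X^{[m]}\times B$ set
$$\mathcal S_i=\mathcal I_i\mathcal M_iK^{-1}[w_i],\qquad\mathcal Q_i=\mathcal O[w_i]-\mathcal S_i,\qquad\mathcal Q=\sum_i\mathcal Q_i .$$
Put $T_{ij}=\langle\mathcal S_i,\mathcal Q_j\rangle$ and $\mathcal M_i^{[m_i]}=\pi_*(\mathcal M_i\otimes\mathcal O/\mathcal I_i)$. The fibrewise Euler characteristic of $\mathcal Q_i$ is
$$n_i=m_i-\tfrac12(K-M_i)(2K-M_i). \tag{3}$$
Define an element of $H^{\rm ev}(B,\Lambda)\otimes\mathcal L$ by
$$Y(\mathfrak D)=\sum_mq_1^{n_1}\cdots q_\nu^{n_\nu}\int_{X^{[m]}}\prod_i\mathrm{eu}\big((\mathcal M_i^{[m_i]})^\vee\big)\,\tau(T_{ii})\prod_{i\ne j}\rho(T_{ij})^{-1}\;\Theta(\mathcal Q). \tag{4}$$

The *characteristic classes* of $\mathfrak D$ are the classes $\int_XP\in H^{\rm ev}(B)$, where $P$ is a monomial in
$$c_1(\mathcal M_i),\quad c_k(X),\quad\mathrm{ch}_k\alpha_s,\quad\mathrm{ch}_k\gamma_t. \tag{5}$$
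They are additive under disjoint union.

**Lemma 1.** We have $Y(\mathfrak D\sqcup\mathfrak D')=Y(\mathfrak D)Y(\mathfrak D')$. Moreover, $Y(\mathfrak D)$ depends only on the characteristic classes of $\mathfrak D$.

*Proof.* The Hilbert scheme of a disjoint union is a union of products, on which all K-classes in (4) split as sums. Each factor of (4) is multiplicative; for the last factors of $\Theta$ this uses $\eta_t^2=0$. This proves the first claim.

For the second, apply (1) and Grothendieck–Riemann–Roch. The integrand becomes a scalar times a universal series in classes $\pi_*\xi$, where $\xi$ is a monomial in the $\mathrm{ch}_k\mathcal I_i$ and the classes (5). The scalar and the $n_i$ depend only on $m$ and the characteristic classes of degree zero. A product of $r$ classes $\pi_*\xi$ is a pushforward from $X^r\times X^{[m]}\times B$.

Now apply the recursion of [EGL, §1 and Proposition 3.1] to one Hilbert scheme at a time. The incidence variety $X^{[l,l+1]}$ has a generically finite map $\psi$ of degree $l+1$ to $X^{[l+1]}$, a map $\sigma$ to $X^{[l]}\times X$, and a line bundle $\mathcal N$. With the evident pullbacks, the universal ideals satisfy
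$$\psi^*\mathcal I^{(l+1)}=\mathcal I^{(l)}-\mathcal N\otimes\mathcal O_{\rm diag},\qquad\sigma_*\big(c_1(\mathcal N)^k\big)=(-1)^kc_k(-\mathcal I^{(l)}).$$
These identities replace $X^{[l+1]}$ by $X^{[l]}\times X$. Classes from $X^r\times B$ are carried along by the projection formula.

We end with the pushforward from $X^{r+|m|}\times B$ of a universal polynomial in diagonal classes and the classes (5) on the factors. By the self-intersection formula for diagonals, this is a universal polynomial in the characteristic classes. ∎

## 4. Positive data

Put $\mathcal A_B=H^{\rm ev}(B,\Lambda)\otimes_{\mathbf k}\mathcal A$. Call $\mathfrak D$ *positive* if $X$ is connected and the following hold.

* **(P1)** There is a line bundle $L$ on $X$ with $L\cdot M_i=1$ for all $i$.
* **(P2)** For all $i$ and $b\in B$, the bundle $\mathcal M_{i,b}$ is very ample and has no higher cohomology. Its sections that do not define an integral curve form a set of codimension greater than $\dim B$.

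**Proposition 2.** If $\mathfrak D$ is positive, then $Y(\mathfrak D)$ is a unit of $\mathcal A_B$.

*Proof.* **Step 1: a family of integral curves.** In the total space of $\bigoplus_i\pi_*\mathcal M_i$, let $B'$ be the open set where all $\nu$ sections define integral curves. Its complement has complex codimension greater than $\dim B$, so $H^*(B)\to H^*(B')$ is injective. To show $Y\in\mathcal A_B$, we may therefore pull back to $B'$.

Steps 2–4 use only that $B'$ is smooth and quasi-projective, and that each $\mathcal M_i$ has a section cutting out a family of integral curves $\mathcal C_i\subset X\times B'$. Let $p_i$ be their arithmetic genus. We take pushforwards in Borel–Moore homology and use Poincaré duality on $B'$.

**Step 2: the Abel map.** We use two results of [AK, AIK] on a flat family of integral curves of arithmetic genus $p$ in a smooth surface.

* The relative Hilbert scheme of $m$ points is flat, with fibres of pure dimension $m$.
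* The relative moduli space of rank one torsion-free sheaves with fixed Euler characteristic is projective and flat. Its fibres are integral local complete intersections of dimension $p$.

Let $J_i\to B'$ be this moduli space for $\mathcal C_i$ and Euler characteristic $-K^2$. Let $J$ be the fibre product of the $J_i$. It is Cohen–Macaulay.

By (P1), the line $\det R\Gamma(F\otimes L)\otimes\det R\Gamma(F)^{-1}$ has weight one for scalar automorphisms of $F$. Hence there is a universal sheaf $\mathcal F_i^0$ on $X\times J_i$. For $n\in\mathbb Z^\nu$ put
$$\mathcal F_i=\mathcal F_i^0\otimes L^{-n_i}.$$
This is a universal family for Euler characteristic $-K^2-n_i$, on the same space. Set
$$\delta=1-K^{-1},\qquad A_i=\langle K^{-1},\mathcal F_i\rangle,\qquad V_i=-\langle\mathcal F_i,K^{-1}\rangle .$$
Serre duality gives
$$\langle\mathcal F_i,\delta\rangle=A_i^\vee+V_i,\qquad\langle K^{-1},\delta\rangle=0. \tag{6}$$
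With $m_i$ defined by (3), Riemann–Roch gives
$$\operatorname{rk}A_i=K\cdot M_i-K^2-n_i,\qquad\operatorname{rk}V_i=m_i+1-p_i. \tag{7}$$

Let $\mathcal H$ be the fibre product of the $\mathrm{Hilb}^{m_i}(\mathcal C_i/B')$, taken to be empty if some $m_i<0$. It has two descriptions.

First, for $m\in\mathbb N^\nu$, it is the zero scheme in $X^{[m]}\times B'$ of the tautological section of $\bigoplus\mathcal M_i^{[m_i]}$.

Second, duality for a divisor $C$ gives
$$\mathrm{Ext}^{k+1}_X(F,K^{-1})=\mathrm{Ext}^k_C\big(F,K^{-1}(C)|_C\big),$$
compatibly with families. Represent $R\mathcal Hom_\pi(\mathcal F_i,K^{-1})$ by a complex of vector bundles $V_i^0\to V_i^1$ in degrees $1,2$, so that $V_i=V_i^0-V_i^1$. Let $\mathbb P\to J$ be the fibre product of the bundles of lines $\mathbb P(V_i^0)$.

The zero scheme of the induced section of $\bigoplus V_i^1\otimes\mathcal O_i(1)$ parametrizes fibrewise nonzero maps $F_i\to K^{-1}\mathcal M_i|_{C_i}$ up to scalars. Since the curves are integral, these maps are fibrewise injective. Their cokernels are therefore flat of length $m_i$. So this zero scheme is $\mathcal H$, and the universal ideal of points on $\mathcal C_i$, twisted by $K^{-1}\mathcal M_i$, is $\mathcal F_i\otimes\mathcal O_i(-1)$.

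In both descriptions $\mathcal H$ has the expected dimension $\dim B'+|m|$, by (7), and the ambient scheme is Cohen–Macaulay. Thus $[\mathcal H]$ represents both Euler classes [F, Proposition 14.1].

**Step 3: a residue formula.** Identify $u_i$ with $c_1(\mathcal O_i(-1))$. On $X\times\mathcal H$, the equation of $\mathcal C_i$ gives
$$0\to K^{-1}\to\mathcal I_i\mathcal M_iK^{-1}\to\mathcal F_i\otimes\mathcal O_i(-1)\to0 .$$
Hence $\mathcal S_i=K^{-1}[w_i]+\mathcal F_i[z_i]$ and $\mathcal Q_i=\delta[w_i]-\mathcal F_i[z_i]$. By (6),
$$T_{ij}=\langle\mathcal F_i,\delta\rangle[w_j-z_i]-A_j[z_j-w_i]-\langle\mathcal F_i,\mathcal F_j\rangle[z_j-z_i]. \tag{8}$$

By Step 2, the integral in (4) is $(-1)^{|m|}$ times an integral over $\mathcal H$, which we compute on $\mathbb P$. The projective bundle formula pushes a class $\psi(u_i)\,\mathrm{eu}(V_i^1[-u_i])$ forward to
$$-\operatorname*{Res}_{u_i=0}\frac{\psi(u_i)\,du_i}{\mathrm{eu}(V_i[-u_i])},$$
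where $u_i$ is now a formal variable. We have $\tau=\mathrm{eu}/\rho$ and $\mathrm{eu}(A_i^\vee[-u_i])=(-1)^{\operatorname{rk}A_i}\mathrm{eu}(A_i[u_i])$. Therefore (6) and (8) give
$$\frac{\tau(T_{ii})}{\mathrm{eu}(V_i[-u_i])}=(-1)^{\operatorname{rk}A_i}\,\frac{\rho(A_i[z_i-w_i])}{\rho(\langle\mathcal F_i,\delta\rangle[w_i-z_i])}\;\tau(-\langle\mathcal F_i,\mathcal F_i\rangle).$$
By (7), the sign $(-1)^{m_i+\operatorname{rk}A_i}$ does not depend on $n$. Multiply by the factors $\rho(T_{ij})^{-1}$ for $i\ne j$. The coefficient of $\prod q_i^{n_i}$ in $Y$ is then
$$\pm\operatorname*{Res}_{u=0}\int_{J/B'}\Omega_n\,du_1\cdots du_\nu, \tag{9}$$
with a sign independent of $n$, where
$$\begin{aligned}\Omega_n={}&\prod_{i,j}\frac{\rho(A_i[z_i-w_j])}{\rho(\langle\mathcal F_i,\delta\rangle[w_j-z_i])}\ \prod_{i\ne j}\rho\big(\langle\mathcal F_i,\mathcal F_j\rangle[z_j-z_i]\big)\\&\times\prod_i\tau(-\langle\mathcal F_i,\mathcal F_i\rangle)\cdot\Theta\Big(\sum_j\delta[w_j]-\sum_i\mathcal F_i[z_i]\Big).\end{aligned} \tag{10}$$
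The first product runs over **all** pairs $(i,j)$. So $\Omega_n$ is symmetric in the $w_j$ when the $z_i$ are held fixed.

Formula (9) holds for every $n\in\mathbb Z^\nu$. If some $m_i<0$, the section on $\mathbb P$ vanishes nowhere, so (9) is zero, as required.

**Step 4: summation.** Since $(L-1)^3=0$ in $K^0(X)$, all K-classes on $J$ occurring in (10) are polynomial in $n$.

The ranks of the pairings among $\delta,\mathcal F_1,\dots,\mathcal F_\nu$ do not depend on $n$. Up to constants, the ranks of $A_i$ and $R\pi_*(\mathcal F_i\alpha_s)$ are $-n_i$ and $-r_sn_i$.

Group together the factors of (10) that differ only in the indices of the $w$'s, and apply (1). The functions raised to the ranks are units of $\mathcal A$, so their logarithmic derivatives lie in $\mathcal A$. The functions $\phi_t^{(k)}(z_i)$ and $\sum_j\phi_t(w_j)$ also lie in $\mathcal A$. The expansions terminate because $J$ has finite dimension. Thus
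$$\int_{J/B'}\Omega_n=\prod_i\Phi(z_i)^{n_i}\sum_{d\in\mathbb N^\nu}n_1^{d_1}\cdots n_\nu^{d_\nu}\,\Psi_d ,$$
where the sum is finite and the $\Psi_d\in H^{\rm ev}(B',\Lambda)\otimes\mathcal A$ do not depend on $n$.

For any $\Psi\in\mathcal L$, changing variables from $u_i$ to $q_i$ in the residue gives the Lagrange inversion formula
$$\sum_{n\in\mathbb Z^\nu}\prod_iq_i^{n_i}\cdot\operatorname*{Res}_{u=0}\Big(\Psi\prod_i\Phi(z_i)^{n_i}du_i\Big)=\Psi\prod_i\Big(-\frac\Phi{\Phi'}(z_i)\Big).$$
Consequently
$$Y=\pm\sum_d\prod_i\Big(q_i\frac\partial{\partial q_i}\Big)^{d_i}\Big(\Psi_d\prod_i\frac\Phi{\Phi'}(z_i)\Big),$$
and $Y(\mathfrak D)\in\mathcal A_B$.

**Step 5: invertibility.** The augmentation $\mathcal A_B\to\mathcal A$ has nilpotent kernel. So we may assume that $B$ is a point and that all $\eta_t=0$.

Apply Steps 2–4 with $B'$ a point and the curves $C_i$ smooth. Then $J_i$ is a Jacobian, with theta class $\theta_i$. For the normalized Poincaré bundle, [ACGH, VIII.2] and Grothendieck–Riemann–Roch give
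$$\mathrm{ch}\,\mathcal F_i=M_i+\zeta_i+(\text{const}-n_i-\theta_i)\,[\mathrm{pt}],\qquad\zeta_i\in H^3(X)\otimes H^1(J_i).$$
No class in the calculation has a component in $H^1(X)$, so $\zeta_i$ does not contribute. The pairings among $\delta$ and the $\mathcal F_i$ have constant Chern character. By (1),
$$\Omega_n=\overline\Omega\,\prod_i\Phi(z_i)^{n_i}\exp\Big(\theta_i\frac{\Phi'}\Phi(z_i)\Big).$$
Here $\overline\Omega\in\mathcal A^\times$ is obtained from (10) at $n=0$ by replacing each K-class on $J$ by its rank. Since $\int\theta_i^{p_i}=p_i!$, Lagrange inversion gives
$$Y=\pm\,\overline\Omega\,\prod_i\Big(\frac{\Phi'}\Phi(z_i)\Big)^{M_i(M_i+K)/2}. \tag{11}$$
This is a unit of $\mathcal A$. ∎

## 5. Proof of Theorem C

**Lemma 3.** Let $X$ be connected and $H$ very ample. For $k\gg0$, the bundles $\mathcal M_i\otimes H^k$ satisfy (P2).

*Proof.* Only the codimension condition needs proof. Choose $k_0$ so that every $\mathcal M_{i,b}H^{k_0}$ is globally generated. Put $l=\dim B+1$ and take $k\ge k_0+3l$.

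Suppose $C=C'+C''\in|\mathcal M_{i,b}H^k|$, with $C'$ and $C''$ effective and nonzero. We may assume $C\cdot C'\le C^2/2$. The Hodge index theorem gives
$$C'\cdot C''\ \ge\ C\cdot C'-\frac{(C\cdot C')^2}{C^2}\ \ge\ \frac{C\cdot C'}2\ \ge\ \frac{k-k_0}2\ \ge\ l .$$
So the scheme $C'\cap C''$, whether finite or not, contains some $Z\in X^{[l]}$. The equation of $C$ then lies in $I_Z^2$.

By semicontinuity on the irreducible variety $X^{[l]}$, the ideal $I_Z^2$ has colength at least $3l$. The bundle $\mathcal M_{i,b}H^k$ separates subschemes of length $3l$, so each $Z$ imposes at least $3l$ conditions. Since $\dim X^{[l]}=2l$, the bad sections have codimension at least $l$. ∎

**Proposition 4.** For every datum, $Y(\mathfrak D)\in\mathcal A_B^\times$.

*Proof.* We may assume $X$ is connected. Construct a new datum $\mathfrak D'$ as follows. Blow up two distinct points, with exceptional curves $\Gamma_1,\Gamma_2$. Pull back all classes, and twist each $\mathcal M_i$ by $\mathcal O(-\Gamma_1)$.

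The resulting change in each characteristic class depends only on the classes $c_1(\mathcal M_i|_{\mathrm{pt}\times B})$ and the ranks of the $\alpha_s,\gamma_t$. These are the same for $\mathfrak D$ and $\mathfrak D'$. Applying the construction again to get $\mathfrak D''$, Lemma 1 yields
$$Y(\mathfrak D)\,Y(\mathfrak D'')=Y(\mathfrak D')^2. \tag{12}$$
It therefore suffices to treat data of the form $\mathfrak D'$.

On the blow-up, let $H$ be a very ample multiple of $H_0-\Gamma_1-\Gamma_2$, where $H_0$ is the pullback of a sufficiently ample class. Put $L=\mathcal O(\Gamma_1-\Gamma_2)$. Then
$$L\cdot H=0,\qquad L\cdot(M_i-\Gamma_1)=1.$$
Let $\mathfrak D'(k)$ be obtained by twisting all $\nu$ line bundles by $H^k$. By Lemma 3, it is positive for $k\gg0$. Since $H^3=0$, its characteristic classes are polynomials in $k$ of degree at most two. So Lemma 1 gives
$$Y(\mathfrak D')\,Y(\mathfrak D'(2k))^3=Y(\mathfrak D'(k))^3\,Y(\mathfrak D'(3k)). \tag{13}$$
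Proposition 2 finishes the proof. ∎

**Remark 5.** Formula (11) holds for every datum over a point, with $\eta_t=0$. The ranks defining $\overline\Omega$ are computed by Riemann–Roch from
$$\operatorname{rk}\mathcal F_i=0,\qquad c_1(\mathcal F_i)=M_i,\qquad\chi(\mathcal F_i)=-K^2.$$
Indeed, all exponents in (11) are linear in the characteristic numbers. So its right side also satisfies (12) and (13), up to sign.

*Proof of Theorem C.* The $\mathbb T$-fixed subsheaves are $\bigoplus_iI_{Z_i}(-D_i)$. The fixed loci are $X^{[m]}\times\prod_i\mathrm{Hilb}_{\beta_i}$, where $\mathrm{Hilb}_{\beta_i}$ is the Hilbert scheme of divisors. Only finitely many effective decompositions $\beta=\sum\beta_i$ occur.

Put $\mathcal M_i=K(-\mathcal D_i)$, with $\mathcal D_i$ the universal divisor. By [L, §2] (see also [JOP, §1.1]), the virtual class of the fixed locus is
$$\prod_i\mathrm{eu}\big((\mathcal M_i^{[m_i]})^\vee\big)\cap\Big([X^{[m]}]\times\prod_i[\mathrm{Hilb}_{\beta_i}]^{\rm vir}\Big).$$
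Its virtual normal bundle is $\sum_{i\ne j}T_{ij}$.

The class $\prod[\mathrm{Hilb}_{\beta_i}]^{\rm vir}$ does not depend on $m$. Write it as an integer combination of subvarieties and resolve their singularities. Then $Z^{\mathbb T}$ is a finite integer combination of series $\int_BY(\mathfrak D)$ evaluated at $q_1=\dots=q_\nu=q$. By Proposition 4,
$$Z^{\mathbb T}=R_1(x_1(q),\dots,x_\nu(q))\quad\text{for some }R_1\in\Lambda\otimes\mathcal A.$$

Apply a permutation $\sigma$ of the $a_j$ to this identity. It fixes $Z^{\mathbb T}$ and the coefficients of $R_1$. By uniqueness, it sends $x_i(q)$ to $x_{\sigma(i)}(q)$. Hence
$$Z^{\mathbb T}=R_1(x_{\sigma(1)}(q),\dots,x_{\sigma(\nu)}(q)).$$
Averaging over $\sigma$ gives $R$. ∎

## 6. Proof of Theorem A

### 6.1. Reduction to a trivial bundle

Twisting $E$ by a line bundle only shifts $n$ and changes the classes $\gamma_t$.

**Lemma 6.** Fix $\beta$. After twisting $E$, there is an exact sequence $0\to G\to\mathcal O^\nu\to E\to0$, with $\nu>N$ and $G$ locally free, such that $H^1(G^\vee\otimes Q)=0$ for every torsion quotient $Q$ of $\mathcal O^\nu$ with $c_1(Q)=\beta$.

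*Proof.* Let $\mathcal O(1)$ be very ample. We may assume that $E$ is generated by $\nu_0$ sections. Put $\nu=3\nu_0$. For $k\ge1$, three sections generate $\mathcal O(k)$, so a general tuple $(s_j)\in H^0(E(k))^\nu$ generates $E(k)$. The kernel $G$ is reflexive, hence locally free.

Fix $C\in\mathrm{Hilb}_\beta$ and a nonzero tuple $(\xi_j)\in H^0(\omega_C)^\nu$, say with $\xi_1\ne0$. Since $C$ has no embedded points, $\xi_1$ has nonzero germ at the generic point of some component. The sheaf $E$ is locally free at that point.

If $s\xi_1=0$, then $s$ vanishes in the fibre of $E(k)$ at that point. The image of $H^0(E(k))$ in this fibre has dimension at least $k+1$ over $\mathbb C$. To see this, multiply a section of $E$ not vanishing there by the degree $k$ monomials in two general linear forms. So the equation $\sum s_j\xi_j=0$ imposes at least $k+1$ linear conditions on $(s_j)$.

The pairs $(C,(\xi_j))$ form a family of finite type independent of $k$. Hence, for $k\gg0$ and general $(s_j)$, the map
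$$H^0(\omega_C)^\nu\to H^0(E(k)\otimes\omega_C)$$
is injective for every $C$. Since $E$ is torsion-free, the kernel of this map is $H^0(G\otimes\omega_C)=H^1(G^\vee|_C)^\vee$. So $H^1(G^\vee|_C)=0$.

Finally, $Q$ modulo its maximal zero-dimensional subsheaf is a quotient of $\mathcal O_C^\nu$, where $C\in\mathrm{Hilb}_\beta$ is its Fitting divisor. The vanishing follows. ∎

Thus $(G^\vee)^{[n]}$ is a vector bundle on $\mathrm{Quot}(\mathcal O^\nu,\beta,n)$ for every $n$. Its section $G\to\mathcal Q$ has zero scheme $\mathrm{Quot}(E,\beta,n)$. Writing $\iota$ for the inclusion, we have
$$\iota_*[\mathrm{Quot}(E,\beta,n)]^{\rm vir}=\mathrm{eu}\big((G^\vee)^{[n]}\big)\cap[\mathrm{Quot}(\mathcal O^\nu,\beta,n)]^{\rm vir}. \tag{14}$$

To justify (14), view the derived Quot scheme of $E$ as the open locus of surjections in the total space of $R\mathrm{Hom}(E,Q)$ over the derived stack of sheaves $Q$. Its tangent complex is $R\mathrm{Hom}(S,Q)$. The triangle
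$$R\mathrm{Hom}(E,Q)\to R\mathrm{Hom}(\mathcal O^\nu,Q)\to R\mathrm{Hom}(G,Q)$$
identifies it with the derived zero locus of our section. So the obstruction theories are compatible, and (14) is the functoriality of virtual classes [KKP, Theorem 1]. Compare [St] for the punctual case.

### 6.2. A uniform statement

Let $y\in\mathbf k$, and take $\epsilon=1-y$ and $g=1+y\rho$. Put $\mathcal R=\mathbf k[q,D_N(q,y)^{-1}]$. We will prove that
$$\sum_nq^n\int_{[\mathrm{Quot}(E,\beta,n)]^{\rm vir}}(\tau g)(T^{\rm vir})\prod_t\phi_t^+(\gamma_t^{[n]})\ \in\ \mathcal R. \tag{15}$$

This implies Theorem A. For $y=1$ we have $\tau g=1+z$, and $\phi=z^k/k!$ gives $\phi^+=\mathrm{ch}_k$. This is part (1).

For $y\ne1$, use the virtual Riemann–Roch theorem [FG]:
$$\chi^{\rm vir}(V)=\int_{[\mathrm{Quot}]^{\rm vir}}\mathrm{ch}(V)\,\mathrm{td}(T^{\rm vir}).$$
Exterior powers are universal rational polynomials in the Adams operations $\psi^k$. So it suffices to treat integrals of products of classes $\mathrm{ch}(\psi^k\gamma^{[n]})$ against $h(T^{\rm vir})$, where $h(z)=z(1-ye^{-z})/(1-e^{-z})$.

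Now $h(\epsilon z)=\epsilon\,\tau(z)g(z)$, and $\operatorname{rk}T^{\rm vir}$ is the virtual dimension. Rescaling $H^{2j}$ by $\epsilon^j$ therefore shows that these integrals are those in (15), with $\phi=e^{k\epsilon z}=(1-\epsilon\rho)^{-k}$. Taking $\mathbf k=\mathbb Q(y)$ gives part (2). Taking $\mathbf k=\mathbb Q$ and $y=0$ gives part (3), since $P_N(q,0)=(1-q)^{N-1}$.

### 6.3. Proof of (15)

Put $d=\nu-N\ge1$. The virtual tangent bundle of $\mathrm{Quot}(E,\beta,n)$ is
$$(E^\vee)^{[n]}-\langle\mathcal Q,\mathcal Q\rangle=T^{\rm vir}_{\mathrm{Quot}(\mathcal O^\nu)}-(G^\vee)^{[n]}.$$
By (14), the series (15) is the coefficient of $\prod\eta_t$ in $Z^{\mathbb T}|_{a=0}$ for the choices
$$(f_1,\alpha_1)=(g,E^\vee),\qquad(f_2,\alpha_2)=(\rho,G^\vee).$$
Here $E^\vee$ and $G^\vee$ carry the trivial torus action. Let $Z(a,q)\in\mathbf k[[a]]^{S_\nu}((q))$ be the coefficient of $\prod\eta_t$ in $Z^{\mathbb T}$.

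Put $c=\prod_j(1-\epsilon a_j)$. By (2), the equation $q\Phi=1$ reads $\mathsf P(x)=0$, where
$$\mathsf P(x)=\prod_{j=1}^\nu(x-a_j)-qc\,x^d(1+yx)^N .$$
This polynomial has degree $\nu$, with leading coefficient $c'=1-qcy^N$. So the $x_i(q)$ are **all** of its roots. Any polynomial symmetric in the $x_i$ and in the $a_j$ therefore evaluates to an element of
$$\mathcal B=\mathbf k[a]^{S_\nu}[q,1/c'].$$

Differentiating $1-q\Phi=\mathsf P(x)/\prod_j(x-a_j)$ at the roots gives
$$\Delta'=\pm\,c'^{\,\nu}\prod_i(1-\epsilon x_i)\prod_{i\ne j}(x_i-x_j)\Big/\prod_{i,j}(x_i-a_j).$$
Also $g(z-w)=(1+y\rho(z)-\rho(w))/(1-\epsilon\rho(w))$. So Theorem C gives
$$\Pi\cdot Z(a,q)\in\mathcal B,$$
where $\Pi$ is a product of powers of the following elements of $\mathcal B$:

* **(a)** $c$, $\ \prod a_j$, $\ \prod(1+ya_j)$, $\ \prod(1+ya_i-a_j)$;
* **(b)** $\prod(1-\epsilon x_i)$, $\ \prod(1+yx_i)$, $\ \prod(1+yx_i-a_j)$, $\ \prod(1+ya_j-x_i)$, $\ \prod(1+yx_i-x_j)$;
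* **(c)** $\prod x_i$, $\ \prod(x_i-a_j)$;
* **(d)** $\prod_{i\ne j}(x_i-x_j)$.

Some of these vanish at $a=0$, so we approach $a=0$ along a curve. Specialize the elementary symmetric functions of the $a_j$ by
$$\prod_j(x-a_j)=x^\nu-\lambda .$$
Then $Z(a,q)$ maps into $\mathbf k((q))[[\lambda]]$, and $\mathcal B$ maps into $\mathcal R[[\lambda]]$. It suffices to show that each of (a)–(d) becomes a unit of $\mathcal R((\lambda))$. For then $Z\in\mathcal R((\lambda))$, and its coefficient of $\lambda^0$ is the series (15).

**(a)** These become nonzero elements of $\mathbf k[\lambda]$.

**(b)** At $\lambda=0$, all $a_j$ vanish. The roots of $\mathsf P$ are then $0$, with multiplicity $d$, and the $N$ elements $\bar x_i=t_i/(1-yt_i)$. We have
$$1-\epsilon\bar x_i=\frac{1-t_i}{1-yt_i},\qquad1+y\bar x_i=\frac1{1-yt_i},\qquad1-\bar x_i=\frac{1-(1+y)t_i}{1-yt_i},$$
$$1+y\bar x_i-\bar x_j=\frac{1-(1+y)t_j+yt_it_j}{(1-yt_i)(1-yt_j)}.$$
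For any scalar $b$ we have $\prod_i(1-bt_i)=1-b^Nq$. So each product in (b) has constant term in $\mathcal R^\times$.

**(c)** We have $\prod x_i=\pm\lambda/c'$ and $\prod_j(x_i-a_j)=qc\,x_i^d(1+yx_i)^N$. So both products are units.

**(d)** Modulo $\lambda$, the monic polynomial $\mathsf P/c'$ equals $x^d\prod_i(x-\bar x_i)$. These two factors are coprime over $\mathcal R$, since $\prod\bar x_i=\pm q/(1-y^Nq)$. Hensel's lemma lifts them to a monic factorization $\mathsf P/c'=\mathsf P_1\mathsf P_2$ over $\mathcal R[[\lambda]]$, with unit resultant.

The discriminant of $\mathsf P_2$ is a unit, because
$$\bar x_i-\bar x_j=\frac{t_i-t_j}{(1-yt_i)(1-yt_j)},\qquad\prod_{i\ne j}(t_i-t_j)=\pm N^Nq^{N-1}.$$

The nonleading coefficients of $\mathsf P_1$ are divisible by $\lambda$. Since $\mathsf P(0)=-\lambda$, we have $\mathsf P_1(0)=\lambda v$ with $v\in\mathcal R[[\lambda]]^\times$. By weighted homogeneity of the discriminant,
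$$\operatorname{disc}\mathsf P_1=\pm d^d(\lambda v)^{d-1}+O(\lambda^d).$$
This is a unit of $\mathcal R((\lambda))$. Hence so is (d), and Theorem A is proved. ∎

## 7. Proof of Theorem B

The $x_i(q)$ are algebraic over $\mathbb F(q)$. By Theorem C, so is every $\eta$-coefficient of $Z^{\mathbb T}$.

If a series in $\mathbf k[[a]]((q))$ is algebraic over $\mathbf k(a,q)$, then its value at $a=0$ is algebraic over $\mathbf k(q)$. To see this, take a nonzero polynomial relation, divide it by the largest possible power of $a_1$, set $a_1=0$, and repeat with the other variables.

**Part (1).** Use (14) as in Section 6.3, but with $g=1$. For the Segre series, take $\epsilon=0$ and insert $f=(1+\rho)^{-1}$ on $\gamma^{[n]}$. For the Verlinde series, take $\epsilon=1$ and insert $f=(1-\rho)^{-1}=e^z$.

**Part (2).** As in Section 6.2, each series is obtained from integrals of $\tau(T^{\rm vir})\Theta(\mathcal Q)$ over the Quot schemes of rank $r$ quotients. Localize with respect to $(\mathbb C^*)^N$.

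A fixed subsheaf has full rank in $\mathcal O^I$ for a unique $I\subset\{1,\dots,N\}$ of size $N-r$. On such a fixed locus,
$$\mathcal Q=\mathcal Q_I+\sum_{j\notin I}\mathcal O[w_j],$$
with $\mathcal Q_I$ a torsion quotient of $\mathcal O^I$. Compared with the Quot scheme of torsion quotients of $\mathcal O^I$, the virtual tangent bundle gains only the moving terms $\langle\mathcal O^I-\mathcal Q_I,\mathcal O[w_j]\rangle$ for $j\notin I$. In terms of the tautological classes of $\mathcal Q_I$,
$$\langle\mathcal O[w_j],\mathcal Q_I\rangle=\mathcal O^{[n]}[-w_j],\qquad\langle\mathcal Q_I,\mathcal O[w_j]\rangle=(K^{[n]})^\vee[w_j].$$

So the contribution of $I$ is a power of $q$, times an element of $\Lambda\otimes\mathbf k(a)$, times a series $Z^{\mathbb T}$ for $\mathcal O^I$ over the field $\mathbf k(a_j:j\notin I)$. This series has the additional insertions
$$\prod_{j\notin I}\frac1{g(z-w_j)}\ \text{ on }\mathcal O^{[n]},\qquad\prod_{j\notin I}\frac{\rho(w_j-z)}{g(w_j-z)}\ \text{ on }K^{[n]}. \tag{16}$$
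By (2), these are rational functions of $\rho(z)$. Each contribution is therefore algebraic. Sum over $I$ and set $a=0$.

**Part (3).** Let $X$ be a del Pezzo surface of degree $k=K^2$, and let $Z_k$ be the series in question. Take $\epsilon=0$ and $g=1+z$, and insert $1+z$ on $(\mathcal O^3)^{[n]}$. The first nonempty Quot scheme is $\mathrm{Gr}(2,3)=\mathbb P^2$, with $\chi(Q)=1$.

Consider $I=\{1,2\}$. Here $M_1=M_2=K$, so all exponents in (11) are fixed multiples of $k$. By Remark 5, the contribution of $I$, divided by its leading term, is $U(w_1,w_2;w_3)^k$. The series $U$ is independent of $X$ and has constant term $1$.

Since $K^{[n]}$ is a vector bundle, the insertions (16) are genuine equivariant classes. So $U\in\mathbb Q[[w,q]]$, and it is symmetric in $w_1,w_2$. Evaluate $U$ on the Chern roots of the tautological subbundle and quotient on $\mathbb P^2$. Localization on $\mathbb P^2$ gives
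$$Z_k=q\int_{\mathbb P^2}c(T_{\mathbb P^2})\,U^k=q\,U_0^k\,p(k). \tag{17}$$
Here $U_0=U|_{w=0}$, and $p\in\mathbb Q[[q]][k]$ has degree at most two and $p(0)=3$.

To find $U_0$, first set $w_3=0$. Then
$$\Phi(z)=\frac{z(1+z)^2}{(z-1)(z-w_1)(z-w_2)},$$
and (11) gives, with $i,j\in\{1,2\}$,
$$U=\pm\frac{\prod_{i,j}(w_j-z_i)\prod_i\frac{\Phi'}\Phi(z_i)}{(z_1-z_2)^2}\cdot\frac{\big(1-(w_1-w_2)^2\big)\big(1-(z_1-z_2)^2\big)}{\prod_{i,j}\big(1-(z_i-w_j)^2\big)}\prod_i\frac{(1+z_i)^2}{(1+w_i)^2}.$$
Let $z_3$ be the third root of $q\Phi=1$, with constant term $1$. The first fraction equals
$$\pm(1-q)^2\prod_{i=1,2}\frac{z_3-z_i}{1-z_i}.$$

By Hensel's lemma, $z_3$ and the symmetric polynomials in $z_1,z_2$ lie in $\mathbb Q[[w,q]]$. So we may set $w=0$. Then $\{z_1,z_2\}=\{0,\mu\}$ and $z_3=\mu'$, where
$$\mu=-q+\cdots,\qquad\mu'=1+4q+\cdots$$
are the roots of $z(z-1)=q(1+z)^2$. We obtain
$$U_0=(1-q)^2\,\frac{\mu'(\mu'-\mu)(1+\mu)}{(1-\mu)^2}.$$

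The quadratic has discriminant $1+8q$, so $\mu$ and $\mu'$ are conjugate over $\mathbb Q(q)$. Extend this conjugation to an automorphism $\sigma$ of an algebraic closure of $\mathbb Q((q))$. The series $\sigma(U_0)$ has a pole at $q=0$, so $\sigma(U_0)\ne U_0$.

Suppose $Z_k$ were rational for all $k=4,\dots,9$. By (17), the sequence
$$U_0^k\,p(k)-\sigma(U_0)^k\,\sigma(p)(k)$$
would vanish at six consecutive integers. It satisfies a linear recurrence of order six with nonzero characteristic roots, so it would vanish identically. This is impossible, because $\sigma(U_0)\ne U_0$ and $p\ne0$. Hence some $Z_k$ with $4\le k\le9$ is not rational. ∎
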